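# Minimax-Optimal Assist-as-Needed Control for Lower Limb Rehabilitation Exoskeletons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assist-as-needed (AAN) control should keep a patient close to a training gait with as little help as possible. Existing guarantees bound the tracking error or the instantaneous command, but do not compare the delivered help with the least help that would have sufficed. This paper gives such a guarantee for the nonlinear hip–knee model with spring–damper straps. A momentum dead-zone (MDZ) law selects the assistance, and an adaptive gain controller (AGC) delivers it without force sensors or an exoskeleton model. Under an explicit strap-capacity condition, the tracking error and the delivered torque obey prescribed bounds at all times. At each joint, the mean absolute assistance exceeds that of a clairvoyant optimal assistant by at most a term proportional to the tracking tolerance. No controller has a smaller worst-case excess, and the excess of linear schemes does not vanish with the tolerance. All results are analytical.

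## 1 Introduction

Many stroke survivors retain part of their leg strength. Exoskeletons allow them to practise walking intensively, but support beyond what is necessary encourages them to reduce their own effort [2].

In passive training the robot imposes the motion. In active training the patient leads, and AAN control supplies what is missing. Sun et al. [1] recently proposed an AAN scheme that accounts for strap compliance. A human torque-momentum observer (HTMO) estimates the patient's torque. The shortfall is converted into an exoskeleton trajectory by inverting the strap model, and an adaptive parameter controller (APC) tracks that trajectory. Their simulations show errors within 0.02 rad, but no closed-loop theorem is given.

Other designs come with guarantees. Adaptive control with forgetting [2], observer-based minimal AAN control [3], and joint estimation of intention and capability [6] give ultimately bounded errors. Prescribed-performance control with a dead zone and saturation enforces position constraints [4]. Barrier functions keep the joints in a tube while minimizing the intervention at each instant [5]. A dead zone on an estimated human torque gives a lower bound on the probability that the command is neither reversed nor excessive [7].

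Two problems remain. 1) To the best of my knowledge, no AAN controller has been proved to use close to the least total assistance needed by an unknown patient. 2) Bounds on the command need not survive a compliant coupling. In the simulations of [8], a 60 Nm command limit permits 73 Nm of delivered torque.

This paper improves on that work as follows.

1) The delivered assistance is bounded at each joint, and on every time window, by that of a clairvoyant assistant, with leading constant one and an explicit additive term. Tracking and delivered-torque bounds are proved for the same coupled closed loop (Theorem 1).

2) The additive term is shown to be the exact minimax value (Theorem 2). Linear schemes, including the linearized scheme of [1], are shown to miss it by an amount independent of the tolerance (Theorem 3).

3) Less model information is needed than in [1]. The human inertia is needed only approximately and up to scale, and the strap law only up to scale. No gravity, Coriolis, friction or exoskeleton dynamics model is used.

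Several ingredients are borrowed. The strap inversion is from [1], the composite error from [9], and the use of momentum from [10]. The AGC is a funnel controller [12] whose funnel may shrink to zero [13]. Clairvoyant benchmarks are used in competitive control [14]. The comparison argument is motivated by the minimal-variation property of the scalar play operator [11]. The new step is to place the dead zone in momentum coordinates, which carries that property over to each joint of a coupled, uncertain limb.

Section 2 states the model. Section 3 gives the controller and the main theorems. Section 4 evaluates the bounds and compares controllers, and Section 5 concludes.

## 2 Problem Formulation

### 2.1 Human/Exoskeleton model

Let $q_h,q_e\in\mathbb R^2$ be the hip and knee angles of the human and the exoskeleton. Following [1],

$$M_h\ddot q_h+C_h\dot q_h+G_h=\tau_h+\tau, \tag{1}$$

$$M_e\ddot q_e+C_e\dot q_e+G_e+\tau_f(\dot q_e)=u+\tau_e. \tag{2}$$

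Here $\tau$ is the assistance delivered by the straps, $\tau_e$ is their reaction, and $u$ is the motor torque. The terms $M_i(q_i)$, $C_i(q_i,\dot q_i)$ and $G_i(q_i)$ are smooth and periodic in the angles, and $M_i$ is symmetric positive definite.

The friction $\tau_f$ is any measurable, locally bounded function, which includes the Stribeck model of [1]. The patient's torque $\tau_h=H(t,q_h,\dot q_h)$ includes disturbances. The law $H$ is unknown, measurable in $t$, continuous in the state and locally bounded.

Solutions are understood in Filippov's sense. For a measurable, locally bounded right-hand side on an open set, such solutions exist and can be continued until they leave every compact subset [15, §7].

The target gait $q_d$ is $C^2$, with $\dot q_d$ and $\ddot q_d$ bounded. For $\lambda>0$, define

$$e=q_h-q_d,\qquad s=\dot e+\lambda e,\qquad p=M_h(q_h)s .$$

Differentiating $p$ and using (1) gives

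$$\dot p=\tau-d, \tag{3}$$

$$d(t,e,\dot e)=M_h(\ddot q_d-\lambda\dot e)+C_h\dot q_h+G_h-\dot M_hs-\tau_h. \tag{4}$$

The function $d$ is the *deficit*. At zero error it is the required torque minus the patient's torque, as in [1]. Solving (4) for $\tau_h$ shows that specifying a patient is equivalent to specifying $d$.

### 2.2 Coupling model of interaction forces

For $q=(\theta_1,\theta_2)$, put $\varphi_1=\theta_1$, $\varphi_2=\theta_1+\theta_2$ and $n(\varphi)=(\sin\varphi,\cos\varphi)^T$. The two strap positions are

$$X(q)=\begin{bmatrix}l_1n(\varphi_1)\\ Ln(\varphi_1)+l_2n(\varphi_2)\end{bmatrix},$$

where $L$ is the thigh length and $l_1,l_2$ locate the straps. As in Table 2 of [1], both bodies share this geometry, and both straps have stiffness $K>0$ and damping $D>0$.

Let $\Delta=X(q_e)-X(q_h)$, $J_i=\frac{\partial X}{\partial q}(q_i)$ and $T_s=D/K$. Then

$$F=K(\Delta+T_s\dot\Delta),\qquad \tau=J_h^TF,\qquad \tau_e=-J_e^TF.$$

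It follows that

$$\tau=K(Y+\Gamma\dot q_e),\qquad Y=J_h^T(\Delta-T_sJ_h\dot q_h),\qquad \Gamma=T_sJ_h^TJ_e. \tag{5}$$

The squared Frobenius norm of $J_i$ is at most $N=l_1^2+(L+l_2)^2+l_2^2$. Hence the spectral norm of $\Gamma$ is at most $T_sN$.

**Assumption 1.** As in [1], the angles and velocities of both bodies are available. The constants $L,l_1,l_2,T_s$ are known.

**Table 1: Main symbols** ($j=1$: hip, $j=2$: knee)

| Symbol | Meaning |
|---|---|
| $\tau^c,\ \tau,\ \tau^*$ | Commanded, delivered and benchmark assistance |
| $w_j,\ a$ | Dead-zone half-width and relative ramp width |
| $\mu,\ \varepsilon$ | Unknown inertia scale and bound on the remaining mismatch |
| $\delta_j$ | Guaranteed tracking tolerance |
| $\bar\tau_j,\ \rho(t)$ | Command limit and bound on the delivery error |
| $\bar d_j,\ \omega_j$ | Bounds on the deficit and on its variation with the state |

## 3 Main Results

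### 3.1 MDZ Design

Choose $w_1,w_2,a>0$ and write $\|x\|=\max_j|x_j|/w_j$. The same symbol denotes the induced matrix norm, while $|\cdot|$ is the Euclidean norm.

**Assumption 2.** A smooth, periodic, invertible matrix $\hat M(q)$ and a number $0\le\varepsilon<1/(2+a)$ are known such that, for some unknown $\mu>0$,

$$\|\mu\hat M(q)M_h^{-1}(q)-I\|\le\varepsilon\quad\text{for all }q.$$

Let $\sigma=\hat M(q_h)s$ and choose $c_1,c_2>0$. The commanded assistance is

$$\tau^c_j=-\bar\tau_j\,\psi(\sigma_j/w_j),\qquad \bar\tau_j=Kc_j,\qquad \psi(x)=\operatorname{sgn}(x)\min\Big\{1,\frac{(|x|-1)_+}{a}\Big\}. \tag{6}$$

Only $\tau^c/K$ is implemented, so the controller does not use $K$.

For $\varepsilon=0$, on the sloped part of $\psi$, Eq. (3) gives $\dot\tau^c_j=\ell_j(d_j-\tau_j)$ with $\ell_j=\bar\tau_j/(\mu aw_j)$. The law then acts as a momentum observer of the deficit. Unlike the HTMO scheme, it commands nothing until the momentum error leaves the dead zone.

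Define

$$R=\frac{\mu(1+a)}{1-\varepsilon},\qquad R_0=\mu-\varepsilon R,\qquad \beta=\frac{R_0}{R}=\frac{1-\varepsilon(2+a)}{1+a}>0,$$

$$\delta_j=\frac{(1+a)(1+\varepsilon)}{\lambda(1-\varepsilon)}\max_q\sum_k\big|(\hat M^{-1}(q))_{jk}\big|\,w_k, \tag{7}$$

and let $\mathcal B=\{(e,\dot e):|e_j|\le\delta_j,\ |\dot e_j|\le2\lambda\delta_j,\ j=1,2\}$. The designer knows $\delta_j$ and can make it arbitrarily small by scaling $w$.

**Lemma 1.** If $\|p\|\le R$, then

$$|\mu\sigma_j-p_j|\le\varepsilon Rw_j,\qquad |s_j|\le\lambda\delta_j. \tag{8}$$

If $\|p\|\le R$ on $[0,t]$ and $|e_j(0)|<\delta_j$ for both joints, then $|e_j|<\delta_j$ and $(e,\dot e)\in\mathcal B$ on $[0,t]$.

*Proof.* The identity $\mu\sigma-p=(\mu\hat MM_h^{-1}-I)p$ gives the first bound, and also $\|\sigma\|\le(1+\varepsilon)R/\mu$. The second bound follows from $s=\hat M^{-1}\sigma$ and (7). Since $\dot e=-\lambda e+s$, for $t'\le t$,

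$$|e_j(t')|\le \mathrm e^{-\lambda t'}|e_j(0)|+(1-\mathrm e^{-\lambda t'})\delta_j<\delta_j ,$$

and therefore $|\dot e_j|\le2\lambda\delta_j$. ∎

Let $\bar\rho$ bound the delivery error $|\tau_j-\tau^c_j|$. Section 3.2 enforces this bound.

**Assumption 3.** For all $t$ and all $(e,\dot e)\in\mathcal B$, $|d_j|\le\bar d_j$, where $\bar d_j+\bar\rho<\bar\tau_j$. Initially, $|e_j(0)|<\delta_j$ and $\|\sigma(0)\|\le1-\varepsilon$.

The torque condition is necessary up to $2\bar\rho$, because by (3) a constant deficit above $\bar\tau_j+\bar\rho$ drives $p_j$ out of any bounded set. No bound is imposed on how fast the patient's torque changes in time.

**Lemma 2.** Let Assumptions 2 and 3 hold, and let $|\tau_j-\tau_j^c|\le\bar\rho$ on $[0,t^*)$. Then $\|p\|<R$ on $[0,t^*)$. Moreover, with $m_j(t)=\sup_{[0,t]}|d_j|$ taken along the motion,

$$|\tau_j(t)|\le m_j(t)+2\bar\rho+\frac{2\varepsilon(1+a)}{a(1-\varepsilon)}\bar\tau_j. \tag{9}$$

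*Proof.* Assumption 2 gives $(1-\varepsilon)\|p\|\le\mu\|\sigma\|$, so $\|p(0)\|\le\mu<R$. Take any $t$ such that $\|p\|\le R$ on $[0,t]$. By Lemma 1, $m_j(t)\le\bar d_j$, so $\vartheta=(m_j(t)+\bar\rho)/\bar\tau_j<1$. Set

$$p_j^+=\big(\mu(1+a\vartheta)+\varepsilon R\big)w_j<\big(\mu(1+a)+\varepsilon R\big)w_j=Rw_j.$$

Whenever $p_j>p_j^+$ in $[0,t]$, (8) gives $\sigma_j/w_j>1+a\vartheta$. Then $\tau_j^c\le-m_j(t)-\bar\rho$, and hence $\dot p_j\le0$ almost everywhere on that set. Since $p_j(0)\le p_j^+$, the level $p_j^+$ is never exceeded. The negative side is symmetric, so $|p_j|\le p_j^+<Rw_j$ on $[0,t]$. There is therefore no first time at which $\|p\|=R$.

Applying (8) again gives $|\sigma_j|/w_j\le1+a\vartheta+2\varepsilon R/\mu$. Thus $|\tau_j^c|\le\bar\tau_j\big(\vartheta+2\varepsilon R/(\mu a)\big)$, and adding $\bar\rho$ gives (9). ∎

### 3.2 AGC Design

By (5), the exoskeleton velocity that delivers the command is

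$$v=\Gamma^{-1}(\tau^c/K-Y). \tag{10}$$

In [1], such a velocity is integrated into a position reference. Here it is evaluated at the measured configuration and tracked directly. With $\eta=\dot q_e-v$, this gives the exact relation $\tau-\tau^c=K\Gamma\eta$.

Choose $k_u>0$ and a positive $C^1$ function $r$ with $r$ and $\dot r$ bounded. The function may tend to zero. The motor torque is

$$u=-\frac{k_u}{r(t)-|\eta|}\,\eta. \tag{11}$$

The closed loop is defined on the open set $\mathcal D$ where $\det\Gamma\ne0$ and $|\eta|<r(t)$, and it is started in $\mathcal D$. If the two bodies start with equal angles and velocities, then $\tau^c(0)=0$ and $\eta(0)=0$, so any $r(0)$ is allowed. On $\mathcal D$,

$$|\tau_j-\tau_j^c|\le\rho(t):=DNr(t). \tag{12}$$

From now on, $\bar\rho=\sup_t\rho(t)$, and $[0,t^*)$ is the interval of a maximal solution in $\mathcal D$. Lemmas 1 and 2 apply on this whole interval.

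**Lemma 3.** Under Assumptions 1–3, if $\inf_{[0,t^*)}|\det\Gamma|>0$, then $t^*=\infty$, $\dot q_e$ is bounded, and $u$ is continuous and bounded.

*Proof.* By Lemmas 1 and 2, $\dot q_h$, $s$, $d$ and $\tau$ are bounded. By (3), so are $\dot p$, $\dot s$ and $\ddot q_h$. The matrix $\Gamma^{-1}$ is bounded, so $v$ and $\dot q_e=v+\eta$ are bounded, and hence so are $\tau_f$ and $\tau_e$.

The quantities $\Gamma^{-1}$, $Y$ and $\sigma$ now have bounded derivatives. Since $\psi$ is Lipschitz, $v$ is Lipschitz in time. Eq. (2) therefore gives $|\dot\eta-M_e^{-1}u|\le B$ almost everywhere, for some constant $B$.

Let $M_e\preceq\bar mI$ and $\xi=\eta/r$, so that $|u|=k_u|\xi|/(1-|\xi|)$. Almost everywhere on $\{\xi\neq0\}$,

$$r\,\frac{\mathrm d|\xi|}{\mathrm dt}\le-\frac{|u|}{\bar m}+B+\sup|\dot r|.$$

Since $|u|$ increases with $|\xi|$, it follows that $|u|\le\max\{|u(0)|,\ \bar m(B+\sup|\dot r|)\}$ and $\sup|\xi|<1$. If $t^*$ were finite, the solution would stay in a compact subset of $\mathcal D$, contradicting maximality. Continuity of $u$ follows from that of $\eta$. ∎

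Invertibility of $\Gamma$ is taken for granted in [1]. It can fail when the straps are overloaded, and the next lemma excludes this. Put

$$A_1=l_1^2+L^2,\qquad A_2=l_2^2,\qquad A_{12}=Ll_2,\qquad z_j=\varphi_{ej}-\varphi_{hj}.$$

Let $V$ bound $|\dot\varphi_{h1}|$ and $|\dot\varphi_{h2}|$ for errors in $\mathcal B$.

**Lemma 4.** Let Assumptions 1–3 hold and $q_e(0)=q_h(0)$. Suppose that $\bar z_j\in(0,\pi/2)$ and $\chi_j=2\sin(\bar z_j/2)$ satisfy

$$A_1A_2\cos\bar z_1\cos\bar z_2>A_{12}^2, \tag{13}$$

$$\frac{\bar\tau_1+\bar\tau_2+2\bar\rho}{K}+T_sV(A_1\chi_1+A_{12}\chi_2)<A_1\sin\bar z_1-A_{12}\chi_2, \tag{14}$$

$$\frac{\bar\tau_2+\bar\rho}{K}+T_sV(A_{12}\chi_1+A_2\chi_2)<A_2\sin\bar z_2-A_{12}\chi_1. \tag{15}$$

Then $|z_j|<\bar z_j$ on $[0,t^*)$, and $\inf_{[0,t^*)}\det\Gamma>0$.

*Proof.* Let $\nu_j=\partial X/\partial\varphi_j$, evaluated at $q_h$. Then $J_h=[\nu_1+\nu_2,\ \nu_2]$, so $\nu_1^TF=\tau_1-\tau_2$ and $\nu_2^TF=\tau_2$. The functions $g_j=\nu_j^T\Delta$ satisfy

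$$T_s\dot g_j+g_j=\nu_j^TF/K+T_s\dot\nu_j^T\Delta,\qquad g_j(0)=0. \tag{16}$$

Write $\tilde n_j=n(\varphi_{ej})-n(\varphi_{hj})$, so that $\Delta$ has blocks $l_1\tilde n_1$ and $L\tilde n_1+l_2\tilde n_2$. Up to the first time at which some $|z_j|=\bar z_j$, both bounds $|\tilde n_j|\le\chi_j$ hold. Hence

$$|\dot\nu_1^T\Delta|\le V(A_1\chi_1+A_{12}\chi_2),\qquad |\dot\nu_2^T\Delta|\le V(A_{12}\chi_1+A_2\chi_2).$$

Also $|\tau_j|\le\bar\tau_j+\bar\rho$. By (16), $|g_1|$ and $|g_2|$ are at most the left sides of (14) and (15), respectively. On the other hand,

$$g_1=A_1\sin z_1+A_{12}\,n'(\varphi_{h1})^T\tilde n_2,\qquad g_2=A_2\sin z_2+A_{12}\,n'(\varphi_{h2})^T\tilde n_1 .$$

If $|z_j|=\bar z_j$, then $|g_j|$ is at least the corresponding right side, which is a contradiction.

Finally, the change of variables from $\theta$ to $\varphi$ has determinant one, so

$$T_s^{-2}\det\Gamma=A_1A_2\cos z_1\cos z_2-A_{12}^2\cos(\varphi_{e2}-\varphi_{h1})\cos(\varphi_{e1}-\varphi_{h2}).$$

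By (13), this has a positive lower bound. ∎

### 3.3 Optimality of the Assistance

A *benchmark motion* is any solution of (1), with the same patient law $H$ and an arbitrary integrable assistance $\tau^*$, that satisfies

$$|e_j^*|\le\delta_j\ \ (j=1,2),\qquad \|p^*\|\le R_0. \tag{17}$$

The benchmark assistant may know $H$ for all future times, and it has no strap or torque limit. The patient reacts to the benchmark's own motion. Its momentum tolerance is $\beta$ times that of the controller, and $\beta\to1$ as $a,\varepsilon\to0$. Remark 1 treats equal tolerances.

By (8), benchmark motions stay in $\mathcal B$. Every absolutely continuous $p^*$ with $p^*(0)=0$ and $\|p^*\|\le R_0$ generates one. Indeed, solve $\dot e^*=-\lambda e^*+M_h^{-1}(q_d+e^*)p^*$ from $e^*(0)=0$, set $\tau^*=\dot p^*+d$, and apply Lemma 1.

Let $\omega_j$ satisfy

$$|d_j(t,e,\dot e)-d_j(t,e',\dot e')|\le\omega_j\quad\text{for all }t\text{ and all }(e,\dot e),(e',\dot e')\in\mathcal B. \tag{18}$$

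If $H$ is Lipschitz in the state, uniformly in $t$, then (4) allows $\omega_j=O(\delta_1+\delta_2)$ for fixed $\lambda$. Any additive part of the patient's torque that depends only on time cancels in (18), however irregular it is.

**Theorem 1.** Under Assumptions 1–3, every maximal solution under the controller (6), (10), (11) has the following properties on $[0,t^*)$, for $j=1,2$.

(a) *Tracking.* $|e_j|<\delta_j$, $|\dot e_j|\le2\lambda\delta_j$ and $\|p\|<R$.

(b) *Delivered torque.* $|\tau_j|\le\bar\tau_j+\rho(t)$, and (9) and (12) hold.

(c) *Least assistance.* For every window $[t_1,t_2]$ and every benchmark motion on it,

$$\int_{t_1}^{t_2}|\tau_j|\,\mathrm dt\le\int_{t_1}^{t_2}|\tau_j^*|\,\mathrm dt+\omega_j(t_2-t_1)+2\int_{t_1}^{t_2}\rho\,\mathrm dt+|p_j(t_1)-p_j^*(t_1)|. \tag{19}$$

(d) *Existence.* If $\det\Gamma$ stays away from zero, then $t^*=\infty$ and $u$ is continuous and bounded. This is always the case under the conditions of Lemma 4.

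*Proof.* Parts (a), (b) and (d) follow from (12) and Lemmas 1–4.

For (c), let $x=p_j-p_j^*$, and let $d_j^*$ be the deficit along the benchmark motion. By (3),

$$\dot x=\tau_j-\tau_j^*-(d_j-d_j^*).$$

The assistance at the other joint does not appear, which is the reason for using momentum coordinates.

If $\tau_j^c<0$, then $\sigma_j>w_j$. By (8) and (17),

$$p_j>(\mu-\varepsilon R)w_j=R_0w_j\ge p_j^*,$$

so $x>0$. Likewise, $\tau_j^c>0$ implies $x<0$. Thus $\operatorname{sgn}(x)\tau_j^c=-|\tau_j^c|$ at all times.

The function $|x|$ is absolutely continuous, with derivative $\operatorname{sgn}(x)\dot x$ almost everywhere. Using (12) twice,

$$\frac{\mathrm d|x|}{\mathrm dt}\le-|\tau_j^c|+\rho+|\tau_j^*|+|d_j-d_j^*|\le-|\tau_j|+2\rho+|\tau_j^*|+\omega_j .$$

Integrating and dropping $|x(t_2)|\ge0$ gives (19). ∎

**Remark 1.** Suppose the benchmark is given the full tolerance $\|p^*\|\le R$. The proof then applies to $x=p_j-\beta p_j^*$, for which

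$$\dot x=\tau_j-\beta\tau_j^*-\beta(d_j-d_j^*)-(1-\beta)d_j.$$

Hence (19) holds with $\omega_j+(1-\beta)\bar d_j$ in place of $\omega_j$, and with $|x(t_1)|$ as the last term.

Now consider runs that start at zero error. Let $\mathrm{OPT}_j(T)$ be the infimum of $\int_0^T|\tau_j^*|\,\mathrm dt$ over benchmark motions (17) with the same start. Define the *excess assistance*

$$\mathcal E_j=\limsup_{T\to\infty}\frac1T\Big(\int_0^T|\tau_j|\,\mathrm dt-\mathrm{OPT}_j(T)\Big).$$

If $t^*=\infty$ and $r(t)\to0$, Theorem 1 gives $\mathcal E_j\le\omega_j$ at both joints simultaneously. This value cannot be lowered.

**Theorem 2.** Fix $j$ and $0<\omega_j\le\bar d_j$, and put $b=R_0w_j$. Consider any deterministic controller that keeps $(e,\dot e)$ in $\mathcal B$ for the patient $d\equiv(\bar d_1,\bar d_2)$. It may know all mechanical parameters and measure every signal of the run, including $\tau_h$, but it is not told the law $H$. For every $\Lambda>0$, there is a patient with $|d_k|\le\bar d_k$ ($k=1,2$) satisfying (18), whose deficit is $\Lambda$-Lipschitz in $p$, and a run with

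$$\mathcal E_j\ge\omega_j\Big(1-\frac{\omega_j}{2\Lambda b}\Big). \tag{20}$$

*Proof.* Run the controller with $d\equiv(\bar d_1,\bar d_2)$, and call the resulting momentum error $p^\circ(t)$. Since the run stays in $\mathcal B$, $|p_j^\circ|\le P$ for some constant $P$. By (3),

$$\int_0^T|\tau_j|\,\mathrm dt\ge\bar d_jT-P. \tag{21}$$

Define a second patient by keeping the other component and setting

$$d_j=\bar d_j-\min\{\omega_j,\ \Lambda|p_j-p_j^\circ(t)|\}\ge0.$$

This patient has the stated properties. Along the first run the two patients exert identical torques. That run is therefore also a run for the second patient, and (21) holds for it.

Fix $t_0>0$. For $y\in[-b,b]$, take the benchmark motion with $p_j^*=y\min\{t/t_0,1\}$ and with the other component of $p^*$ zero. For $T>t_0$,

$$\int_0^T|\tau_j^*|\,\mathrm dt\le b+\bar d_jT-\int_{t_0}^T\min\{\omega_j,\ \Lambda|y-p_j^\circ(t)|\}\,\mathrm dt .$$

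For every real $x$, $\int_{\mathbb R}(\omega_j-\Lambda|y-x|)_+\,\mathrm dy=\omega_j^2/\Lambda$. The average of the last integrand over $y\in[-b,b]$ is therefore at least $\omega_j-\omega_j^2/(2\Lambda b)$. An infimum is at most an average, so

$$\mathrm{OPT}_j(T)\le b+\bar d_jT-(T-t_0)\,\omega_j\Big(1-\frac{\omega_j}{2\Lambda b}\Big).$$

Subtract this from (21), divide by $T$, and let $T\to\infty$. ∎

Letting $\Lambda\to\infty$ shows that every controller that keeps the limb in $\mathcal B$ has worst-case excess at least $\omega_j$. **Under the conditions of Lemma 4, the minimax excess is thus exactly $\omega_j$, and the proposed controller with $r\to0$ attains it without knowing $\omega_j$.** The moderate slope $\Lambda=\omega_j/b$ already forces an excess of $\omega_j/2$.

## 4 Analysis and discussion

### 4.1 Proposed controller

The numbers below come from substituting Table 2 of [1] into the formulas above. They are not simulation results.

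*Tracking.* Take $\hat M$ to be the tabulated human inertia matrix. Its determinant is at least $0.2276$. The entries $11$, $12$ and $22$ of its inverse are at most $1.16$, $2.45$ and $8.97$ in magnitude. Choose $\varepsilon=0.1$, $a=0.5$, $\lambda=10\ \mathrm s^{-1}$ and $w=(0.012,\,0.0025)$ Nms. Then $\beta=1/2$, and (7) gives

$$\delta_1<0.004\ \text{rad},\qquad \delta_2<0.01\ \text{rad}.$$

These bounds hold for every patient satisfying Assumptions 2 and 3. The figure of 0.02 rad in [1] was observed for three simulated patients.

*Delivered torque.* Here $N=0.4389\ \mathrm m^2$ and $D=1.25$ Ns/m. With $r(t)=0.05\,\mathrm e^{-t}$ rad/s, the delivery error is below $0.028\,\mathrm e^{-t}$ Nm. This also bounds any oscillation of the interaction torque about its command. Its total contribution to (19) is below $0.056$ Nms.

*Strap capacity.* Here $A_1=0.2069$, $A_2=0.04$, $A_{12}=0.076$ and $T_s=2.5$ ms. The gait of [1] has segment speeds below 1.9 rad/s, so $V=3$ rad/s suffices. With $\bar z=(0.3,\,0.7)$, conditions (13)–(15) hold, in SI units, if

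$$\bar\tau_1+\bar\tau_2+2\bar\rho\le0.0081K,\qquad \bar\tau_2+\bar\rho\le0.0026K.$$

For $K=5000$ N/m and $T_s\le2.5$ ms, these limits are about 40 Nm and 13 Nm. For the soft straps of [1], with $K=500$ N/m, they are only about 4 Nm and 1.3 Nm, which is too little to certify a very weak patient in advance. For such a patient, Theorem 1 holds as long as $\Gamma$ stays nonsingular, a condition that [1] also needs.

*Limitations.*

- The analysis assumes continuous-time, noise-free measurements, an exact strap law up to scale, and no motor saturation.
- Small $w$, $a$ or $r$ means high gain. The example has $\ell_j$ of order $10^3\ \mathrm s^{-1}$ or more. An implementation would use wider tolerances and a positive floor for $r$, both of which Theorem 1 permits.
- The cost is the absolute torque impulse. No claim is made for quadratic costs.
- Motor learning is not modelled. If the patient's law depends on past assistance, the proof gives (19) with $\int|d_j-d_j^*|\,\mathrm dt$ in place of $\omega_j(t_2-t_1)$.

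### 4.2 Contrast Controllers

Consider patients whose deficit $d(t)$ depends only on time. For them $\omega_j=0$, so the proposed controller with $r\to0$ and $t^*=\infty$ has $\mathcal E_j\le0$.

Call a scheme *affine* if, for these patients and from zero initial error, its closed-loop map $d(\cdot)\mapsto\tau(\cdot)$ is affine. On the nonlinear model, this includes any linear filter of the deficit. It also includes exact cancellation $\tau=d$, which is what ideal sliding on $s=0$ produces.

On a linearized model with constant inertia, (4) is affine in the state and in $\tau_h$, so every linear closed loop is affine. This covers LQR, fixed impedance with a linear disturbance observer, and the HTMO law of [1] with ideal torque delivery, for all gains.

**Theorem 3.** Suppose that an affine scheme keeps $|p_j|\le Rw_j$ for all measurable deficits with $|d_k(t)|\le\bar d_k$, $k=1,2$. Then one of these patients needs no assistance, so that $\mathrm{OPT}_j\equiv0$, and yet

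$$\mathcal E_j\ge\beta\,\bar d_j/4 .$$

*Proof.* Put $W=Rw_j$ and $t_0=4W/\bar d_j$. Let $f(t)=\bar d_j\operatorname{sgn}\cos(\pi t/t_0)$, so that $|\int_0^tf|\le\bar d_jt_0/2=2W$.

For $\gamma\in[-1,1]$, let the deficit be $\gamma f$ at joint $j$ and zero at the other joint. Since the scheme is affine, $\tau_j=\tau^{(0)}+\gamma\tau^{(1)}$ for two fixed functions of time. Subtracting (3) for $\gamma=1$ and $\gamma=-1$ gives

$$\Big|\int_0^t(\tau^{(1)}-f)\Big|\le W\quad\text{for all }t.$$

On each full interval of length $t_0$ on which $f$ is constant, it follows that $\int|\tau^{(1)}|\ge\bar d_jt_0-2W=\bar d_jt_0/2$. Hence

$$\liminf_{T\to\infty}\frac1T\int_0^T|\tau^{(1)}|\,\mathrm dt\ge\frac{\bar d_j}{2}.$$

Now take $\gamma=\pm\beta/2$. Without assistance, $|p_j^*|\le\beta W=R_0w_j$ and the other component is zero. Thus $\tau^*=0$ gives a benchmark motion for both patients. However,

$$\big|\tau^{(0)}+\tfrac\beta2\tau^{(1)}\big|+\big|\tau^{(0)}-\tfrac\beta2\tau^{(1)}\big|\ge\beta|\tau^{(1)}|.$$

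For at least one of the two patients, the upper limit of the mean of $|\tau_j|$ is therefore at least $\beta\bar d_j/4$. ∎

An affine scheme must either give up the tolerance that the proposed controller keeps, or spend a fixed fraction of the largest deficit on a patient who needs no help. The fraction is $1/8$ for the parameters of Section 4.1, and it approaches $1/4$ as $a,\varepsilon\to0$. For the same patient, (19) limits the proposed controller to a total impulse of $2\int\rho\,\mathrm dt$, which is below $0.056$ Nms in the example, however long the session lasts.

Theorem 3 does not apply to nonlinear designs such as [2]–[7], and no claim is made that they perform worse in a particular experiment. Their guarantees do not include a comparison such as (19). By Theorem 2, none of them can keep the same tolerance with a worst-case excess below $\omega_j$.

## 5 Conclusion

This paper has given an AAN controller for the strap-coupled hip–knee model that combines a momentum dead zone with an adaptive gain torque loop. Under an explicit strap condition, it guarantees prescribed tracking accuracy and bounded delivered torque for all time. Its assistance at each joint exceeds that of a clairvoyant assistant by no more than the minimax amount, which linear schemes cannot achieve. Sensor noise, motor learning and experimental validation remain to be addressed.
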